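# A short proof of De Ieso's criterion for lattices in representations of GL₂(F)

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Ieso determined the weights for which the cokernel of the Hecke operator $T-a$ on a compactly induced lattice is torsion-free. He deduced the existence of invariant norms on certain locally algebraic representations of $\mathrm{GL}_2(F)$. We give a short proof of the full criterion, uniform in $p$ and $F$. After reduction to characteristic $p$, sufficiency says that a nonzero polynomial of degree less than $q$ cannot have $q$ roots. Necessity follows from one binomial and the identity $(x+y)^p=x^p+y^p$.

## 1. The theorem

Let $F/\mathbb Q_p$ be a finite extension with ring of integers $\mathcal O_F$, uniformizer $\varpi$ and residue field $\mathbb F_q$, where $q=p^f$. Let $E/\mathbb Q_p$ be a finite extension such that the set $S$ of $\mathbb Q_p$-embeddings $F\to E$ has $[F:\mathbb Q_p]$ elements. Write $\mathcal O$, $\varpi_E$ and $k$ for its ring of integers, a uniformizer and its residue field. Each $\sigma\in S$ induces an embedding $\bar\sigma:\mathbb F_q\to k$. Put $G=\mathrm{GL}_2(F)$ and $K=\mathrm{GL}_2(\mathcal O_F)$, and let $Z$ be the centre of $G$.

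**The weight.** Fix $d=(d_\sigma)\in\mathbb Z_{\ge0}^S$ and put $S^+=\{\sigma: d_\sigma>0\}$. Let $L$ be the module of polynomials over $\mathcal O$ in variables $x_\sigma,y_\sigma$ that are homogeneous of degree $d_\sigma$ in each pair $(x_\sigma,y_\sigma)$. We use multi-index notation, such as $x^d=\prod_\sigma x_\sigma^{d_\sigma}$. Matrices $h=(h_{ij})$ over $\mathcal O_F$ act on $L$ by
$$h*P=P(h_{11}x+h_{21}y,\;h_{12}x+h_{22}y),$$
where scalars multiply $x_\sigma$ and $y_\sigma$ through $\sigma$. Extend the resulting action of $K$ to $KZ$ by letting $\varpi\in Z$ act trivially. Put
$$M=\text{c-Ind}_{KZ}^G L=\mathcal O[G]\otimes_{\mathcal O[KZ]}L,\qquad [g,P]=g\otimes P.$$
For $R=E$ or $k$, write $L_R=L\otimes_{\mathcal O}R$ and $M_R=M\otimes_{\mathcal O}R$.

**The tree.** For $\lambda\in\mathbb F_q$ with Teichmüller lift $[\lambda]$, put
$$g_\lambda=\begin{pmatrix}\varpi&[\lambda]\\0&1\end{pmatrix},\qquad \alpha=\begin{pmatrix}1&0\\0&\varpi\end{pmatrix}.$$
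These $q+1$ matrices represent $K\alpha K/K$. We use the following standard facts [Se, II.1]. The set $G/KZ$ is the vertex set of a $(q+1)$-regular tree, in which the neighbours of $gKZ$ are $g\alpha KZ$ and the $gg_\lambda KZ$. The vertices at distance $n$ from the origin $KZ$ form the $K$-orbit of $\alpha^nKZ$.

The module $M$ is the direct sum of the copies $[g,L]$ of $L$, one at each vertex $gKZ$.

**The Hecke operator.** Define
$$T[g,P]=\sum_{h\in K\alpha K/K}[gh,(\varpi h^{-1})*P].$$
Each term depends only on $hK$, and reindexing gives $T[g\kappa,P]=T[g,\kappa*P]$ for $\kappa\in K$. So $T$ is a well-defined $G$-endomorphism of $M$. With the representatives above, this is the usual formula
$$T[g,P]=\sum_{\lambda\in\mathbb F_q}\big[gg_\lambda,\,P(x,\varpi y-[\lambda]x)\big]+\big[g\alpha,\,P(\varpi x,y)\big].\tag{1}$$

For $a\in\mathcal O$, put
$$Q=M/(T-a)M,\qquad \Pi=M_E/(T-a)M_E=Q\otimes_{\mathcal O}E.$$
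Let $\Theta$ be the image of $M$ in $\Pi$, and let $\theta:Q\to\Theta$ be the natural surjection.

For $\sigma\in S^+$, let $v_\sigma$ be the least integer $v\ge1$ such that $\bar\sigma^{p^v}=\bar\tau$ for some $\tau\in S^+$. Powers of embeddings are taken pointwise, so $v_\sigma\le f$.

**Theorem** (De Ieso [DI, Théorème 1.2]). *Let $a\in\varpi_E\mathcal O$. Then $\theta$ is injective, and hence an isomorphism, if and only if both of the following hold:*

*(i) the embeddings $\bar\sigma$, for $\sigma\in S^+$, are pairwise distinct;*

*(ii) $d_\sigma+1\le p^{v_\sigma}$ for every $\sigma\in S^+$.*

In [DI] the fibres of $\sigma\mapsto\bar\sigma$ on $S^+$ are called $J_l$, and (i) is written $|J_l|\le1$.

## 2. Previous work and what is new

Barthel and Livné [BL] studied $T$ in characteristic $p$ for irreducible weights and proved that the compact induction is free over the Hecke algebra. Breuil [Br] introduced $\Theta$ for $F=\mathbb Q_p$ and proved that for small weights it is separated, that is, contains no $E$-line. De Ieso [DI] proved the theorem and deduced that $\Theta$ is separated under (i) and (ii). This gives cases of the Breuil–Schneider conjecture [BS].

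Grosse-Klönne [GK] proved freeness results for such quotients, for lattices with irreducible reduction. Assaf [As] proved separatedness for some weights violating (ii). Ghate and Pandey [GP, Lemma 4.1] reproved sufficiency for unramified $F$ and $d_\sigma\le p-1$, by the same method as De Ieso. Both [As] and [GP] refer to [DI] for the full criterion, and I know of no other proof of it.

De Ieso works in characteristic zero. He proves sufficiency by a Vandermonde determinant and a descending induction on the tree. For necessity he makes separate constructions in four cases and checks their integrality. The hardest case, $S^+=\{\sigma\}$ with $d_\sigma=q$, uses a function supported on two spheres of the tree, power sums of Teichmüller representatives, and separate formulas for $p=2$.

The contribution of this note is a simpler proof.

* Both directions are reduced at once to the injectivity of $T$ on $M_k$. This removes $a$, all denominators and all integrality estimates.
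* Necessity is proved by one construction for all $p$ and all weights. The three-term element (4) below replaces the computation for $d_\sigma=q$. This is the main new step.
* Sufficiency becomes a count of roots. The same argument shows that $\Theta$ is free, with no limiting argument.

The outermost-vertex argument in Step 1 is standard and goes back to [BL] and [Br]. The binomials in Step 4 occur, case by case, among De Ieso's test vectors. No result from these papers is assumed.

## 3. Proof of the theorem

### Step 1. An outermost vertex

For $0\ne\phi\in M_R$, let $\operatorname{rad}\phi$ be the largest distance from the origin of a vertex at which $\phi$ has a nonzero component.

**Lemma.** *Let $R=E$ or $k$. Suppose that for every nonzero $P\in L_R$, at least one of the $q$ polynomials $P(x,\varpi y-[\lambda]x)\in L_R$ is nonzero. Then for all $a\in R$ and $0\neq\phi\in M_R$, the element $(T-a)\phi$ is nonzero and has radius $\operatorname{rad}\phi+1$.*

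*Proof.* Let $[g,P]\neq 0$ be the component of $\phi$ at a vertex at distance $n=\operatorname{rad}\phi$. At most one neighbour of this vertex is closer to the origin. Since $K$ is transitive on the neighbours of the origin, we can choose the representative $g$ so that all the $gg_\lambda KZ$ are at distance $n+1$.

Each of these $q$ vertices has $gKZ$ as its only neighbour in the ball of radius $n$. So the components of $(T-a)\phi$ at these vertices are the $q$ terms of the sum in (1), and one of them is nonzero. By (1), the radius cannot exceed $n+1$. ∎

### Step 2. Reduction to characteristic $p$

The hypothesis of the lemma always holds for $R=E$, because $P\mapsto P(x,\varpi y)$ is injective on $L_E$. Hence
$$0\longrightarrow M\xrightarrow{\;T-a\;}M\longrightarrow Q\longrightarrow0$$
is exact. Apply the snake lemma to multiplication by $\varpi_E$. Since $M$ is torsion-free and $a\in\varpi_E\mathcal O$, we get
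$$Q[\varpi_E]\cong\ker(T:M_k\to M_k).$$
The kernel of $\theta$ is the torsion submodule of $Q$. Therefore **$\theta$ is injective if and only if $T$ is injective on $M_k$.**

For $P\in L_k$ and $\lambda,\mu\in\mathbb F_q$, let $P(\lambda,\mu)\in k$ be the value of $P$ at $x_\sigma=\bar\sigma(\lambda)$, $y_\sigma=\bar\sigma(\mu)$. By homogeneity, formula (1) on $M_k$ reads
$$T[g,P]=\sum_{\lambda\in\mathbb F_q}P(1,-\lambda)\,[gg_\lambda,x^d]\;+\;P(0,1)\,[g\alpha,y^d].\tag{2}$$

### Step 3. Sufficiency

Assume (i) and (ii). By the lemma and (2), it suffices to show that a nonzero $P=\sum_i c_i\,x^{d-i}y^i\in L_k$ cannot satisfy $P(1,\lambda)=0$ for all $\lambda\in\mathbb F_q$. This is clear if $S^+$ is empty, since $P$ is then a constant.

Otherwise, by (i), we can list $S^+$ as $\sigma_1,\dots,\sigma_r$ with
$$\bar\sigma_j=\bar\sigma_1^{\,p^{l_j}},\qquad 0=l_1<\dots<l_r<l_{r+1}:=f.$$
Condition (ii) says that $d_{\sigma_j}<p^{l_{j+1}-l_j}$. So for $0\le i\le d$, the numbers $i_{\sigma_j}$ occupy disjoint blocks among the first $f$ base-$p$ digits of
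$$N(i)=\sum_j i_{\sigma_j}p^{l_j}.$$
The integers $N(i)$ are therefore distinct and less than $q$. Thus $\sum_i c_iX^{N(i)}$ is a nonzero polynomial of degree less than $q$. Its value at $X=\bar\sigma_1(\lambda)$ is $P(1,\lambda)$, and it cannot vanish at all $q$ of these points.

### Step 4. Necessity

If (i) fails, choose $\sigma\ne\tau$ in $S^+$ with $\bar\sigma=\bar\tau$, and put $m=1$. If instead (ii) fails at $\sigma$, put $m=p^{v_\sigma}$ and choose $\tau\in S^+$ with $\bar\sigma^m=\bar\tau$. Either way, $m$ is a power of $p$, $m\le d_\sigma$, $\bar\sigma^m=\bar\tau$, and the monomials $y_\sigma^m$ and $y_\tau$ are different. So
$$P=x^d\left(\Big(\frac{y_\sigma}{x_\sigma}\Big)^{m}-\frac{y_\tau}{x_\tau}\right)$$
is a nonzero element of $L_k$ with $P(1,\lambda)=0$ for all $\lambda\in\mathbb F_q$. By (2),
$$T[g,P]=P(0,1)\,[g\alpha,y^d]\qquad\text{for all }g\in G.\tag{3}$$
If $P(0,1)=0$, then $[1,P]$ is a nonzero element of $\ker T$.

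If $P(0,1)\neq0$, then the monomial $y^d$ occurs in $P$, so $y^d$ equals $y_\sigma^m$ or $y_\tau$. It is thus a single variable raised to a power of $p$, and
$$(x+y)^d=x^d+y^d\quad\text{in }L_k.$$
The elements $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ of $K$ send $y^d$ to $(x+y)^d$ and $x^d$ respectively. Put
$$\phi=[u\alpha^{-1},P]-[w\alpha^{-1},P]-[\alpha^{-1},P].\tag{4}$$
Its three terms lie at the distinct vertices $g_1KZ$, $\alpha KZ$ and $g_0KZ$, so $\phi\ne0$. By (3),
$$T\phi=P(0,1)\,\big[1,\;(x+y)^d-x^d-y^d\big]=0.$$
So $T$ is not injective on $M_k$. This completes the proof of the theorem. ∎

## 4. Invariant norms

This section is not needed for the theorem. It recovers the applications in [DI], starting with the separatedness of $\Theta$ [DI, Corollaire 1.3].

Let $M_n\subset M$ be the submodule supported on the ball of radius $n$, with $M_n=0$ for $n<0$. It is a direct summand of $M$ of finite rank.

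**Corollary.** *Assume (i) and (ii), and let $a\in\mathcal O$. Then $Q\cong\Theta$ is a free $\mathcal O$-module. In particular, $\Theta$ is separated and $\Pi$ has a $G$-invariant norm.*

*Proof.* Let $Q_n$ be the image of $M_n$ in $Q$. By Step 3 the lemma applies over $k$. So for every integer $n$, the map of free modules
$$T-a:\ M/M_{n-1}\longrightarrow M/M_n$$
is injective modulo $\varpi_E$. Its cokernel $Q/Q_n$ is therefore torsion-free.

Each $Q_{n+1}/Q_n$ is then finitely generated and torsion-free, hence free. It follows that $Q\cong\bigoplus_{n\ge-1}Q_{n+1}/Q_n$ is free, and that $\theta$ is an isomorphism. Since $\Theta$ is free and $G$-stable and spans $\Pi$, the formula $\|z\|=\inf\{|c|:c\in E,\ z\in c\Theta\}$ defines an invariant norm. ∎

For completeness, we also prove the standard identification of $\Pi$ with a locally algebraic principal series (compare [Br, §3]).

Let $V$ be $L_E$ with all of $G$ acting by $*$. Put $\varpi^d=\prod_\sigma\sigma(\varpi)^{d_\sigma}$, and normalize the valuation of $F$ by $\operatorname{ord}\varpi=1$. For $A,B\in E^\times$, let $I(A,B)$ be the space of locally constant functions $\xi:G\to E$ such that
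$$\xi\left(\begin{pmatrix}s&*\\0&t\end{pmatrix}g\right)=A^{-\operatorname{ord}s}\,(q/B)^{\operatorname{ord}t}\,\xi(g),$$
with $G$ acting by right translation. We order the parameters so that $B\ne qA$, which is always possible by exchanging them. This excludes only the ordering for which $I(A,B)$ has a one-dimensional subrepresentation.

**Proposition.** *If $AB=q\varpi^d$, $B\ne qA$ and $a=A+B$, then $\Pi\cong V\otimes I(A,B)$.*

*Proof.* Restriction to $K$ identifies $I(A,B)$ with the locally constant functions on $\mathbb P^1(\mathcal O_F)$, through the bottom row. Let $\xi_0$ be the constant function $1$. For $n\ge1$, let $I_n$ be the subspace of functions that factor through $\mathbb P^1(\mathcal O_F/\varpi^n)$. It has dimension $(q+1)q^{n-1}$.

The element $\varpi\in Z$ acts trivially on $V\otimes I(A,B)$, so $\Phi[g,P]=(g*P)\otimes g\xi_0$ defines a $G$-map on $M_E$. The vector $\sum_{h\in K\alpha K/K}h\xi_0$ is $K$-invariant and has value $q/A+q/B$ at $1$. Hence
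$$\Phi T=\varpi^d(q/A+q/B)\,\Phi=a\Phi,$$
and $\Phi$ factors through $\Pi$.

If $\kappa\in K$ has lower left entry $c$, the Iwasawa decomposition gives
$$(\alpha^n\xi_0)(\kappa)=A^{-n}(qA/B)^{\min(\operatorname{ord}c,\,n)}\qquad(n\ge0).$$
So for $n\geq1$ we have $\Phi(M_n\otimes E)\subset V\otimes I_n$. Moreover, $\alpha^n\xi_0-A^{-1}\alpha^{n-1}\xi_0$ is a nonzero multiple of the indicator function of $\{\operatorname{ord}c\ge n\}$, whose $K$-translates span $I_n$. The inclusion is therefore an equality.

Since $T-a$ is injective on $M_E$, the image of $M_n\otimes E$ in $\Pi$ has dimension at most
$$\operatorname{rank}M_n-\operatorname{rank}M_{n-1}=(q+1)q^{n-1}\dim V=\dim(V\otimes I_n).$$
So this image maps bijectively onto $V\otimes I_n$. Taking the union over $n$ proves the claim. ∎

Consequently, under (i) and (ii), *the representation $V\otimes I(A,B)$ has a $G$-invariant norm whenever $A,B\in\mathcal O$, $|AB|=|q\varpi^d|$ and $B\neq qA$.* Indeed, after an extension of $E$ of degree at most two, we can multiply $A$ and $B$ by a common unit so that $AB=q\varpi^d$. This twists the representation by a character of absolute value $1$, which does not affect invariant norms. The proposition and the corollary then give a norm, which we restrict to the original $E$-vector space.
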